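\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[body={15cm,22cm},centering]{geometry}
\usepackage[colorlinks,citecolor=black,urlcolor=black,linkcolor=black]{hyperref}
\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{lem}[theor]{Lemma}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{as}[theor]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}[theor]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Rey}{\operatorname{Re}}
\newcommand{\Pe}{\operatorname{Pe}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\D}{\operatorname{D}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Kc}{\mathcal K}
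\newcommand{\Sc}{\mathcal S}
\newcommand{\Tc}{\mathcal T}
\newcommand{\Ec}{\mathcal E}
\newcommand{\Ac}{\mathcal A}
\newcommand{\Bc}{\mathcal B}
\newcommand{\Lc}{\mathcal L}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\step}[1]{\medskip\noindent\textit{Step} #1.}

\title[Sharp hydrodynamic limit for rod suspensions]{Hydrodynamic limit of rod suspensions at all P\'eclet numbers and up to the sharp viscosity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the range of validity of the small Weissenberg number expansion for the Doi--Saintillan--Shelley model of Brownian rods and swimmers. The derivation of second-order fluids by Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer requires spatial diffusion, a small elastic stress, well-prepared data, and no inertia in 3D. We prove that the expansion holds to every order, in every dimension, with or without inertia, and at all P\'eclet numbers including $\Pe=\infty$, as long as the limiting Newtonian flow is smooth. The only condition on the parameters is the positivity of the effective viscosity, which is automatic for passive rods and pullers. If this viscosity is negative somewhere, the expansion fails. We also treat ill-prepared data, through an initial layer that modifies the limiting initial condition.
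\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{General overview}
A dilute suspension of Brownian rods has two kinds of continuum description.
\begin{enumerate}[$\bullet$]
\item \emph{Kinetic models} follow the distribution of the positions and orientations of the rods. The standard example is the Doi model, extended to swimmers by Saintillan and Shelley~\cite{SS}.
\item \emph{Macroscopic models} keep only the velocity and the concentration, and prescribe the stress by a constitutive law. Ordered fluids are the laws obtained by expanding the stress in the relaxation time.
\end{enumerate}
The second description should follow from the first when the Weissenberg number $\e$ is small. This was proved at second order by Duerinckx, Ertzbischoff, Girodroux-Lavigne and H\"ofer~\cite{DEGH}, under four restrictions. The P\'eclet number is finite, the elastic stress is small compared with the spatial diffusion, the data are well-prepared, and inertia is excluded in 3D. As those authors note, the first two restrictions rule out typical applications, in which spatial diffusion is negligible. The present article shows that the validity of the expansion is decided instead by the sign of the effective viscosity.

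\subsection{Informal statement of main results}
We use the dimensionless system of~\cite{DEGH} for a velocity $u_\e(t,x)$ and a density $f_\e(t,x,n)\ge0$, with $x\in\T^d=\R^d/\mathbb Z^d$, $n\in\Sp^{d-1}$ and $d\ge2$:
\begin{equation}\label{eq:DSS}
\left\{\begin{array}{l}
\Rey(\partial_t+u_\e\cdot\nabla)u_\e-\Delta u_\e+\nabla p_\e=h+\tfrac1\e\Div\sigma_1[f_\e]+\Div\sigma_2[f_\e,\nabla u_\e],\\[1mm]
\partial_tf_\e+(u_\e+U_0n)\cdot\nabla f_\e+\Kc_{u_\e}f_\e=\kappa\Delta f_\e+\tfrac1\e\Delta_nf_\e,\\[1mm]
\Div u_\e=0.
\end{array}\right.
\end{equation}
Here $\Kc_uf:=\Div_n\big((\Id-n\otimes n)(\nabla u)nf\big)$ and $\kappa:=1/\Pe\ge0$. Writing $\av{\cdot}$ for the average over the sphere and $\beta:=\lambda|\Sp^{d-1}|$, the stresses are
\[
\sigma_1[f]=\beta\theta\av{(n\otimes n-\tfrac1d\Id)f},\qquad
\sigma_2[f,\nabla u]=\beta\av{(n\cdot(\nabla u)n)\,n\otimes n\,f}.
\]
The parameter $\lambda\ge0$ measures the volume fraction and $U_0\in\R$ is the swimming speed. The parameter $\theta\in\R$ equals $6$ for passive rods, is larger for pullers, and is smaller for pushers. We take $\Rey\in\{0,1\}$. The force $h$ is smooth, and mean-free if $\Rey=0$. The effective viscosity at concentration $\rho$ is
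\[
\nu(\rho):=1+\eta_1\rho,\qquad\eta_1:=\beta c_d\big(1+\tfrac\theta2\big),\qquad c_d:=\tfrac1{d(d+2)},
\]
and the formal limit of~\eqref{eq:DSS} is
\begin{equation}\label{eq:lim}
\left\{\begin{array}{l}
\Rey(\partial_t+u_0\cdot\nabla)u_0-\Div\big(2\nu(\rho_0)\D(u_0)\big)+\nabla p_0=h,\qquad\Div u_0=0,\\[1mm]
(\partial_t+u_0\cdot\nabla-\kappa\Delta)\rho_0=0.
\end{array}\right.
\end{equation}
The precise versions of the next statement are Theorems~\ref{th:main} and~\ref{th:inst} and Corollary~\ref{cor:2nd}.

\begin{theor}[Informal statement]\label{th:informal}
Let $d\ge2$, $\Rey\in\{0,1\}$, $\Pe\in(0,\infty]$, $\lambda\ge0$ and $\theta,U_0\in\R$. Consider smooth data whose concentration is $\rho^\circ\ge0$ to leading order.
\begin{enumerate}[(i)]
\item Suppose that $\min\nu(\rho^\circ)>0$. If $\Rey=0$, suppose also that the data relax to isotropy in the initial layer. On any interval $[0,T]$ where the limit flow~\eqref{eq:lim} is smooth, the solution of~\eqref{eq:DSS} exists for small $\e$ and has an expansion in $\e$ to every order, in every Sobolev norm in $x$. After the layer, it is given up to $O(\e^2)$ by a second-order fluid.
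\item Suppose that $\min\nu(\rho^\circ)<0$. For every $N$, perturbations of size $\e^N$ of isotropic data violate any uniform bound in high Sobolev norms within a time $O(\e|\log\e|)$.
\end{enumerate}
\end{theor}

\begin{rem}\label{rem:intro}
We compare this with~\cite[Theorem~2.5]{DEGH}.
\begin{enumerate}[(a)]
\item \emph{Size of the stress.} That theorem requires $\lambda|\theta|(1+\Pe)\|\rho^\circ\|_{L^\infty}$ to be small. (It is stated with $\theta$, and its proof uses $|\theta|$.) Our condition is void for $\theta\ge-2$. For stronger pushers it reads $\rho^\circ<1/|\eta_1|$.
\item \emph{P\'eclet number.} The value $\Pe=\infty$ is allowed, also for swimmers, and the estimates do not use the spatial diffusion. At $\Pe=\infty$ we obtain the classical second-order fluid, without stress diffusion.
\item \emph{Reynolds number.} The 3D Navier--Stokes case is covered on the whole lifespan of the limit flow. In the cases treated in~\cite{DEGH}, the time $T$ is arbitrary; see Remark~\ref{rem:T}.
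\item \emph{Initial data.} With inertia, the initial orientations are arbitrary, and the layer makes the velocity jump. Without inertia, the layer is nonlinear and rearranges the concentration. The relaxation hypothesis is then necessary. It holds whenever the initial elastic force is small, and in particular for data that are isotropic to leading order.
\item \emph{Class of solutions.} Theorem~\ref{th:main} concerns strong solutions. Proposition~\ref{prop:weak} treats the weak solutions and $L^2$ perturbations of~\cite{DEGH}, and recovers their theorem without its smallness condition.
\item \emph{Method.} The coupling between the fluid and the orientations is not treated as a perturbation. A weighted energy makes it dissipative whenever $\nu>0$ (Lemma~\ref{lem:coer}). At $\kappa=0$, swimming loses one derivative on the concentration. We avoid this loss by splitting off a part of the error that solves a scalar transport equation and is one derivative smoother (Section~\ref{sec:stab}).
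\end{enumerate}
\end{rem}

\subsection{Previous results}
\begin{enumerate}[$\bullet$]
\item \emph{Ordered fluids.} The formal expansions go back to Hinch and Leal~\cite{HL} and Brenner~\cite{Br}. To our knowledge, \cite{DEGH} is the only rigorous derivation from~\eqref{eq:DSS}. The bulk hierarchy and the second-order coefficients below are taken from that work.
\item \emph{Related limits.} Newtonian limits of macroscopic viscoelastic models are proved by Molinet and Talhouk~\cite{MT}, for ill-prepared data, and by Bresch and Prange~\cite{BP}. Wang, Zhang and Zhang~\cite{WZZ} justify a Hilbert expansion for the Doi--Onsager model. Our scheme, a truncated expansion with initial layers followed by a remainder estimate, is the classical one of the Boltzmann theory~\cite{Ca,La}.
\item \emph{Entropy and instability.} For $\theta>0$, our weighted energy is a regularized second variation of the entropy of the Doi model, see~\cite{OT}. The linear instability of homogeneous pusher suspensions is well known~\cite{SS,SK}. Stability near homogeneous states is studied in~\cite{AO,CDG}, with an emphasis on weak rotational diffusion. Our proof of instability uses the logarithmic convexity method of Agmon and Nirenberg~\cite{AN}.
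\end{enumerate}

\subsection{Structure of the article}
Section~\ref{sec:results} contains the precise statements. The expansion is justified in Section~\ref{sec:proof}, and its failure at negative viscosity is proved in Section~\ref{sec:inst}. Section~\ref{sec:concl} lists what is left open. The appendices treat local well-posedness and weak solutions.

\subsection*{Notations}
\begin{enumerate}[$\bullet$]
\item The operators $\nabla,\Delta,\Div,\partial^\alpha$ act on $x$, and $\int$ without further indication is over $\T^d$. We set $(\nabla u)_{ij}=\partial_ju_i$ and $\D(u)=\frac12(\nabla u+(\nabla u)^T)$. The Leray projector is $\Pb$.
\item All velocity fields are divergence-free. If $\Rey=0$, they are also mean-free, and initial velocities are to be ignored. We set $\ell:=1-\Rey$.
\item We write $f^\perp:=f-\av f$ and $\zeta_v:=n\cdot(\nabla v)n$.
\item We set $\Hc^s:=H^s(\T^d;L^2(\Sp^{d-1}))$, with $\|f\|_s^2:=\sum_{|\alpha|\le s}\int\av{|\partial^\alpha f|^2}$, and $\Hc^\infty:=\bigcap_s\Hc^s$. The norm of $H^s(\T^d)$ is also written $\|\cdot\|_s$. That of $H^s(\T^d;H^{-1}(\Sp^{d-1}))$ is $\|\cdot\|_{s,*}$. Sobolev indices are integers, and $s_0$ is the least integer larger than $\frac d2+1$.
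\item A function of $\tau\ge0$ is \emph{decaying} if for each $s$ there is $c>0$ such that its norm $\|\cdot\|_s$ is $O(e^{-c\tau})$. For source terms in the kinetic equation, $\|\cdot\|_{s,*}$ is used instead.
\item The constants $c,C>0$ do not depend on $\e\in(0,1]$, except in Appendix~\ref{app:lwp}.
\end{enumerate}

\section{Main results}\label{sec:results}

\subsection{Well-posedness of the kinetic model}
We use the following local theory, proved in Appendix~\ref{app:lwp}.

\begin{prop}\label{prop:lwp}
Let $s\ge s_0$, $0\le f^\circ\in\Hc^s$ and $u^\circ\in H^s$. Then~\eqref{eq:DSS} has a unique maximal solution with these data such that
\[
0\le f\in C([0,T_\e);\Hc^s),\quad\nabla_nf\in L^2_{\rm loc}\Hc^s,\quad u\in C([0,T_\e);H^{s+\ell})\cap L^2_{\rm loc}H^{s+1}.
\]
If $T_\e<\infty$, then $\|f\|_s+\Rey\|u\|_s$ is unbounded on $[0,T_\e)$.
\end{prop}

\subsection{Formal Hilbert expansion}
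Insert $u_\e\sim\sum\e^ku_k$ and $f_\e\sim\sum\e^kf_k$ in~\eqref{eq:DSS}, and write $f_k=\rho_k+g_k$ with $\av{g_k}=0$. One finds $g_0=0$ and, for $k\ge0$, with sums running over $i+j=k$,
\begin{equation}\label{eq:hier}
\left\{\begin{array}{l}
\Delta_ng_{k+1}=\big((\partial_t+U_0n\cdot\nabla-\kappa\Delta)f_k+\sum(u_i\cdot\nabla f_j+\Kc_{u_i}f_j)\big)^\perp,\\[1mm]
(\partial_t-\kappa\Delta)\rho_k+\sum u_i\cdot\nabla\rho_j+U_0\Div\av{ng_k}=0,\\[1mm]
\Rey\big(\partial_tu_k+\sum u_i\cdot\nabla u_j\big)-\Delta u_k+\nabla p_k\\
\hspace{3cm}=\delta_{k0}h+\Div\sigma_1[g_{k+1}]+\sum\Div\sigma_2[f_j,\nabla u_i].
\end{array}\right.
\end{equation}
The first equation determines $g_{k+1}$ as a polynomial in $n$. For $k=0$ it gives
\[
g_1=\tfrac12\rho_0\zeta_{u_0}-\tfrac{U_0}{d-1}\,n\cdot\nabla\rho_0,
\]
and the other two equations become~\eqref{eq:lim}. By the maximum principle, $\rho_0$ stays between the extrema of its initial value.

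\subsection{Initial layer}
In the variables $\tau=t/\e$ and $(V,F)=(\e^\ell u_\e,f_\e)$, system~\eqref{eq:DSS} has a regular limit as $\e\downarrow0$. If $\Rey=1$, this limit is $\partial_\tau V=\Pb\Div\sigma_1[F]$, $\partial_\tau F=\Delta_nF$. Since $\sigma_1[\Delta_nF]=-2d\,\sigma_1[F]$, the solution with data $(u^\circ,f^\circ)$ converges exponentially to
\begin{equation}\label{eq:star}
u^*:=u^\circ+\tfrac1{2d}\Pb\Div\sigma_1[f^\circ],\qquad\rho^*:=\av{f^\circ}.
\end{equation}
If $\Rey=0$, the limit is the nonlinear system
\begin{equation}\label{eq:layer}
\left\{\begin{array}{l}
-\Delta V+\nabla P=\Div\big(\sigma_1[F]+\sigma_2[F,\nabla V]\big),\\[1mm]
\partial_\tau F+V\cdot\nabla F+\Kc_VF=\Delta_nF,\qquad F|_{\tau=0}=f^\circ,
\end{array}\right.
\end{equation}
which is~\eqref{eq:DSS} with $\e=1$, $\kappa=U_0=0$ and $h=0$. We say that $f^\circ$ \emph{relaxes} if this solution is global and bounded in $\Hc^{s_0}$, and $\|F^\perp(\tau)\|_{s_0}\to0$ as $\tau\to\infty$.

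\begin{prop}[Relaxation]\label{prop:relax}
Let $\Rey=0$ and $0\le f^\circ\in\Hc^\infty$, with $\nu(\av{f^\circ})\ge\nu_*>0$.
\begin{enumerate}[(i)]
\item There is $\delta>0$, depending only on $d,\nu_*$ and upper bounds on $\beta,\beta|\theta|,\|f^\circ\|_{s_0+1}$, such that $f^\circ$ relaxes if $\|\Pb\Div\sigma_1[f^\circ]\|_{s_0-1}\le\delta$.
\item If $f^\circ$ relaxes, there is a smooth function $\rho^*(x)$, with the same extrema as $\av{f^\circ}$, such that $(V,F-\rho^*)$ is decaying.
\end{enumerate}
\end{prop}

Item~(i) covers nearly isotropic data, nearly homogeneous data, and arbitrary data when $\lambda|\theta|$ is small enough.

\subsection{Hydrodynamic limit}
No compatibility between the data and the hierarchy is assumed.

\begin{as}\label{as}
Let $N\ge1$ and $s\ge s_0$. Let $f_0^\circ,\dots,f_N^\circ\in\Hc^\infty$ with $f_0^\circ\ge0$, and let $u_0^\circ,\dots,u_N^\circ$ be smooth velocity fields. The data of~\eqref{eq:DSS} satisfy $f_\e^\circ\ge0$ and
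\[
\Big\|f_\e^\circ-\sum_{k\le N}\e^kf_k^\circ\Big\|_s+\Rey\Big\|u_\e^\circ-\sum_{k\le N}\e^ku_k^\circ\Big\|_s\le C_0\e^{N+1}.
\]
\end{as}

\begin{theor}[Expansion to all orders]\label{th:main}
Let Assumption~\ref{as} hold, with $\min\nu(\av{f_0^\circ})>0$. If $\Rey=0$, assume that $f_0^\circ$ relaxes. Associate $(u^*,\rho^*)$ with $(u_0^\circ,f_0^\circ)$ by~\eqref{eq:star} if $\Rey=1$, and by Proposition~\ref{prop:relax}(ii) if $\Rey=0$. Let $T>0$ be such that~\eqref{eq:lim} has a smooth solution $(u_0,\rho_0)$ on $[0,T]$ with these initial data.

Then there are a smooth solution $(u_k,f_k)_k$ of~\eqref{eq:hier} extending $(u_0,\rho_0)$, decaying profiles $(V_k,F_k)_k$, and a constant $C$, with the following property. For $\e\le1/C$ we have $T_\e>T$ and, on $[0,T]$,
\[
\Big\|u_\e-\sum_{k<N}\e^ku_k-\sum_{k<N+\ell}\e^{k-\ell}V_k(\tfrac t\e)\Big\|_s
+\Big\|f_\e-\sum_{k<N}\e^k\big(f_k+F_k(\tfrac t\e)\big)\Big\|_s\le C\e^N.
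\]
The profiles depend on the data only through $(u_k^\circ,f_k^\circ)_k$. The constant $C$ depends on $\kappa\ge0$ only through upper bounds on $\kappa$ and on finitely many norms $\sup_{[0,T]}\|(u_0,\rho_0)\|_m$.
\end{theor}

\begin{rem}\label{rem:T}
We comment on the two dynamical hypotheses.
\begin{enumerate}[(a)]
\item \emph{The time $T$.} Suppose that $\Rey=0$ and $d\le3$, or $\Rey=1$ and $d=2$. If $\kappa>0$ and $\eta_1\ge0$, then~\eqref{eq:lim} has a global smooth solution for smooth data~\cite[Proposition~2.4]{DEGH}. The case $\eta_1<0$ reduces to this one: write $\nu(\rho)=\nu(m)+|\eta_1|(m-\rho)$ with $m>\max\rho^*$ and $\nu(m)>0$. If $\av{f_0^\circ}$ is constant, then~\eqref{eq:lim} is the usual Stokes or Navier--Stokes system. In that case $T$ is again arbitrary, and $C$ is uniform for $\Pe\in[1,\infty]$. For inhomogeneous flows at $\kappa=0$, see~\cite{LZ}.
\item \emph{Relaxation is necessary.} Let $\Rey=0$. The conclusion implies that $f_\e$ is bounded in $\Hc^{s_0}$ and that $\limsup_{\e\downarrow0}\|f_\e^\perp(\e\tau)\|_{s_0}\to0$ as $\tau\to\infty$. Under these two properties, Lemma~\ref{lem:rough}(i) and the Aubin--Lions lemma show that $(\e u_\e,f_\e)(\e\tau)$ converges along a subsequence to a global solution of~\eqref{eq:layer}. Hence $f_0^\circ$ relaxes.
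\end{enumerate}
\end{rem}

To state the consequence for second-order fluids, set $A_1(u):=2\D(u)$ and
\begin{gather*}
A_2'(\rho,u):=(\partial_t+u\cdot\nabla-\kappa\Delta)(\rho A_1(u))+\rho\big((\nabla u)^TA_1(u)+A_1(u)\nabla u\big),\\
\mu_0:=\tfrac{U_0^2}{d(d-1)},\qquad\gamma_1:=-\tfrac{\beta\theta}{4d^2(d+2)},\qquad\gamma_2:=\tfrac{\beta}{2d^2(d+4)}\big(\theta+\tfrac{2d}{d+2}\big).
\end{gather*}
We call the profiles \emph{well-prepared} if $f_0^\circ=\rho^\circ(x)$, $u_1^\circ=u_2^\circ=0$ and $f_k^\circ=g_k|_{t=0}$ for $k=1,2$. Here~\eqref{eq:hier} is started from $(u_0,\rho_0)=(u_0^\circ,\rho^\circ)$ and $(u_1,\rho_1)=0$.

\begin{cor}[Second-order fluids]\label{cor:2nd}
In Theorem~\ref{th:main} with $N=2$, the pair $(\bar u_\e,\bar\rho_\e):=(u_0+\e u_1,\rho_0+\e\rho_1)$ solves
\[
\left\{\begin{array}{l}
\Rey(\partial_t+\bar u_\e\cdot\nabla)\bar u_\e-\Div\bar\sigma_\e+\nabla\bar p_\e=h+O(\e^2),\\[1mm]
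(\partial_t+\bar u_\e\cdot\nabla)\bar\rho_\e-(\kappa+\e\mu_0)\Delta\bar\rho_\e=O(\e^2),\\[1mm]
\bar\sigma_\e=\nu(\bar\rho_\e)A_1(\bar u_\e)+\e\gamma_1A_2'(\bar\rho_\e,\bar u_\e)+\e\gamma_2\bar\rho_\e A_1(\bar u_\e)^2.
\end{array}\right.
\]
Moreover $\|u_\e-\bar u_\e\|_s+\|\av{f_\e}-\bar\rho_\e\|_s\le C\e^2$ for $C\e|\log\e|\le t\le T$. If the profiles are well-prepared, this bound holds on all of $[0,T]$.
\end{cor}

For data that are isotropic to leading order, $V_0=0$, so Theorem~\ref{th:main} bounds $\|u_\e\|_s+\|f_\e\|_s$ uniformly. Beyond the threshold, even this fails.

\begin{theor}[Sharpness]\label{th:inst}
Let $\rho^\circ\ge0$ be smooth with $\min\nu(\rho^\circ)<0$. Let $N,M\ge1$ and $s\ge48(N+1)+d$. There is $C$ such that the following holds for $\e\le1/C$. Let $(u^\circ,f^\circ)\in H^s\times\Hc^s$ satisfy $f^\circ\ge0$ and $\|f^\circ-\rho^\circ\|_s+\|f^\circ-\rho^\circ\|_{L^\infty}\le M\e$. Then there is a datum at distance at most $\e^N$ from $(u^\circ,f^\circ)$ in $H^s\times\Hc^s$, with nonnegative density and the same concentration, whose solution satisfies
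\[
\|u_\e(t)\|_s+\|f_\e(t)\|_s>M\qquad\text{for some }t\le C\e|\log\e|.
\]
\end{theor}

Finally, we return to the setting of~\cite{DEGH}: $\kappa>0$, and either $\Rey=0$, $d\le3$, or $\Rey=1$, $d=2$. By~\cite[Proposition~2.1]{DEGH}, $L^2$ data then give global weak solutions with, locally in time,
\begin{equation}\label{eq:weakclass}
0\le f_\e\in L^\infty_tL^2_{x,n}\cap L^2_tH^1_{x,n},\qquad u_\e\in L^\infty_tH^\ell_x\cap L^2_tH^1_x.
\end{equation}

\begin{prop}[Weak solutions]\label{prop:weak}
In this setting, take well-prepared profiles with $\rho^\circ\ge0$ and $1+\frac12\beta c_d\theta\rho^\circ>0$. Let $(u_\e,f_\e)$ be any weak solution in the class~\eqref{eq:weakclass} with
\[
u_\e^\circ=u_0^\circ,\qquad\av{f_\e^\circ}=\rho^\circ,\qquad\|f_\e^\circ-\rho^\circ-\e f_1^\circ-\e^2f_2^\circ\|_0\le C_0\e^{5/2}.
\]
Then for every $T>0$ there is $C$ such that, for $\e\le1/C$,
\[
\Rey\|u_\e-\bar u_\e\|_{L^\infty_TL^2}+\|u_\e-\bar u_\e\|_{L^2_TH^1}+\|\av{f_\e}-\bar\rho_\e\|_{L^\infty_TL^2\cap L^2_TH^1}\le C\e^2.
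\]
\end{prop}

The condition on $\rho^\circ$ is void for $\theta\ge0$, and it always follows from the smallness condition in Remark~\ref{rem:intro}(a).

\section{Proof of the main result}\label{sec:proof}
Theorem~\ref{th:main} follows from two propositions, both stated under its hypotheses. The first provides an approximate solution.

\begin{prop}[Approximate solution]\label{prop:app}
There are a smooth solution $(u_k,f_k)_k$ of~\eqref{eq:hier} and decaying profiles $(V_k,F_k)_k$ such that
\[
\bar u:=\sum_{k\le N+1-\ell}\e^ku_k+\sum_{k\le N+1}\e^{k-\ell}V_k(\tfrac t\e),\qquad
\bar f:=\sum_{k\le N+1}\e^k\big(f_k+F_k(\tfrac t\e)\big)
\]
takes the initial values $\sum_{k\le N}\e^k(u_k^\circ,f_k^\circ)$ and solves~\eqref{eq:DSS} on $[0,T]$ with additional right-hand sides $R_1,R_2$ satisfying
\[
R:=\sup_{[0,T]}\big(\|R_1\|_{s-1}+\|R_2\|_{s,*}\big)\le C\e^{N+1}.
\]
\end{prop}

Set $a(t):=1+\frac1\e e^{-c_0t/\e}$. For $c_0>0$ small enough, the form of $(\bar u,\bar f)$ gives
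\begin{equation}\label{eq:bounds}
\|\bar u\|_{s+1}\le Ca^\ell,\qquad\|\bar f\|_{s+2}\le C,\qquad\|\bar f-\rho_0\|_{s+1}\le C\e a.
\end{equation}
The second proposition shows that this approximate solution is stable.

\begin{prop}[Error estimates]\label{prop:stab}
Set $\mathfrak e:=\Rey\|u_\e^\circ-\bar u(0)\|_s+\e^{-1/2}(\|f_\e^\circ-\bar f(0)\|_s+R)$. There is $C$ such that, if $\e+\mathfrak e\le1/C$, then $T_\e>T$ and
\[
\sup_{[0,T]}\big(\e^{\ell/2}\|u_\e-\bar u\|_s+\|f_\e-\bar f\|_s\big)\le C\mathfrak e.
\]
\end{prop}

Here $\mathfrak e\le C\e^{N+1/2}$, and the terms of $(\bar u,\bar f)$ that are omitted in Theorem~\ref{th:main} are $O(\e^N)$. The theorem follows. The dependence on $\kappa$ is as stated because the smoothing effect of $\kappa\Delta$ is never used in this section.

\subsection{Computational tools and linear estimates}
For a divergence-free field $v$, the function $\zeta_v$ is a spherical harmonic of degree two, and
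\begin{equation}\label{eq:sphere}
-\Delta_n\zeta_v=2d\zeta_v,\quad\Kc_v1=-d\zeta_v,\quad\av{\zeta_v\,n\otimes n}=2c_d\D(v),\quad\int\av{\zeta_v^2}=c_d\|\nabla v\|_0^2.
\end{equation}
We also have $\av{\Kc_vf}=0$, $\sigma_1[f]=\sigma_1[f^\perp]$ and $\av{|f^\perp|^2}\le\av{|\nabla_nf|^2}$. Let $s\ge s_0$, $0\le j\le s$ and $1\le|\alpha|\le s$. If one of $\phi,\psi$ is independent of $n$, the Leibniz rule and the Sobolev embedding give
\begin{equation}\label{eq:calc}
\|\phi\psi\|_j\le C\|\phi\|_s\|\psi\|_j,\qquad\|[\partial^\alpha,\phi]\psi\|_0\le C\|\phi\|_s\|\psi\|_{|\alpha|-1}.
\end{equation}
In particular,
\[
\|\sigma_2[f,\nabla v]\|_j+\|\Kc_vf\|_{j,*}\le C\min\big(\|f\|_s\|v\|_{j+1},\|f\|_j\|v\|_{s+1}\big).
\]
Given a velocity field $b$ and a function $\phi(t,x,n)$, we abbreviate
\begin{align*}
\Sc_{b,\phi}v&:=\Rey(\partial_t+b\cdot\nabla)v-\Delta v-\Div\sigma_2[\phi,\nabla v],\\
\Tc_bG&:=\big(\partial_t+(b+U_0n)\cdot\nabla-\kappa\Delta-\tfrac1\e\Delta_n\big)G.
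\end{align*}
In this section, energy estimates are justified as usual by mollification in $x$.

\begin{lem}[Uncoupled estimates]\label{lem:rough}
Let $s\ge s_0$ and $0\le j\le s$.
\begin{enumerate}[(i)]
\item If $\phi\ge0$, $\|\phi\|_s\le M$ and $\Sc_{b,\phi}v+\nabla q=X$, then
\[
\Rey\tfrac d{dt}\|v\|_j^2+\|v\|_{j+1}^2\le C_M\big(\Rey(1+\|b\|_s)\|v\|_j^2+\|X\|_{j-1}^2\big).
\]
\item If $\Tc_bG=Y$, then
\[
\tfrac d{dt}\|G\|_j^2+\tfrac1\e\|\nabla_nG\|_j^2\le C\|b\|_s\|G\|_j^2+C\e\|Y^\perp\|_{j,*}^2+2\|\av Y\|_j\|G\|_j.
\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), apply $\partial^\alpha$ and test with $\partial^\alpha v$. The viscous stress contributes $\beta\int\av{\phi\,\zeta_{\partial^\alpha v}^2}\ge0$ to the dissipation. For $\alpha\ne0$ it also produces a commutator, bounded by $C_M\|\nabla v\|_{|\alpha|-1}\|\nabla\partial^\alpha v\|_0$. The transport term is bounded by $C\Rey\|b\|_s\|v\|_j^2$. If $\Rey=1$, sum over $\alpha$ and use Young's inequality. If $\Rey=0$, use Poincar\'e's inequality and induction on $|\alpha|$.

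For (ii), apply $\partial^\alpha$ and test with $\partial^\alpha G$. The operator $(b+U_0n)\cdot\nabla$ is skew-symmetric, and its commutator is bounded by~\eqref{eq:calc}. The source $Y^\perp$ is paired with $G^\perp$, which is controlled by $\nabla_nG$.
\end{proof}

Combining these two estimates gives a growth rate of order $1/\e$. The next lemma removes it near isotropic states with positive effective viscosity.

\begin{lem}[Coercivity]\label{lem:coer}
Let $s\ge s_0$, and let $\rho(t,x)\ge0$ satisfy $\|\rho\|_s\le M$ and $\nu(\rho)\ge\nu_*>0$. There is a time-dependent quadratic form $\Ec$, equivalent to $\Rey\|v\|_s^2+\frac1\e\|G\|_s^2$, such that every solution of
\begin{equation}\label{eq:lin}
\Sc_{b,\rho}v-\tfrac1\e\Div\sigma_1[G]+\nabla q=X,\qquad\Tc_bG+\Kc_v\rho=Y
\end{equation}
satisfies
\begin{multline*}
\tfrac d{dt}\Ec+c\big(\|v\|_{s+1}^2+\tfrac1{\e^2}\|\nabla_nG\|_s^2\big)\le C\big(\Rey+\kappa+|U_0|+\|b\|_s+\|\partial_t\rho\|_{L^\infty}\big)\Ec\\
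+C\big(\|X\|_{s-1}^2+\|Y^\perp\|_{s,*}^2+\tfrac1\e\|\av Y\|_s\|G\|_s\big).
\end{multline*}
All constants depend only on $d,s,M,\nu_*$ and upper bounds on $\beta,\beta|\theta|$.
\end{lem}

\begin{proof}
\step1 The weight.\\
For $\delta>0$, set $y:=(\beta|\theta|+\delta)/(\rho+\delta)$ and $w:=y/d$. For a spherical harmonic $\zeta$ of degree two and $\phi\in H^1(\Sp^{d-1})$, consider
\[
\mathfrak q(\zeta,\phi):=(c_d^{-1}+\beta\rho)\av{\zeta^2}+w\av{|\nabla_n\phi|^2}+(\beta\theta-y\rho)\av{\zeta\phi}.
\]
We claim that, for $\delta$ small enough,
\begin{equation}\label{eq:q}
\mathfrak q(\zeta,\phi)\ge c\big(\av{\zeta^2}+\av{|\nabla_n\phi|^2}\big).
\end{equation}
Since $\av{\zeta\phi}^2\le\frac1{2d}\av{\zeta^2}\av{|\nabla_n\phi|^2}$, it suffices to bound $8y(c_d^{-1}+\beta\rho)-(\beta\theta-y\rho)^2$ from below. With $\theta_-:=\max(-\theta,0)$, we have
\begin{gather*}
(\beta\theta-y\rho)^2=(\beta|\theta|-y\rho)^2+4\beta\theta_-y\rho,\\
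\frac{(\beta|\theta|-y\rho)^2}y=\frac{\delta^2(\beta|\theta|-\rho)^2}{(\rho+\delta)(\beta|\theta|+\delta)}\le\delta\max(\beta|\theta|,\rho).
\end{gather*}
Therefore
\begin{equation}\label{eq:disc}
8y(c_d^{-1}+\beta\rho)-(\beta\theta-y\rho)^2\ge y\Big(\tfrac8{c_d}\big(1+\beta c_d\rho-\tfrac12\beta c_d\theta_-\rho\big)-\delta\max(\beta|\theta|,\rho)\Big).
\end{equation}
The inner bracket equals $\nu(\rho)$ if $\theta\le0$, and is at least $1$ otherwise. This proves~\eqref{eq:q} for a small $\delta$, which we now fix. Then $c\le w\le C$, $|\nabla w|\le C$ and $|\partial_tw|\le C|\partial_t\rho|$.

\step2 The energy estimate.\\
For $\eta\in(0,1)$, define
\[
\Ec:=\sum_{|\alpha|\le s}\eta^{2|\alpha|}\Ec_\alpha,\qquad\Ec_\alpha:=\Rey\|\partial^\alpha v\|_0^2+\tfrac1\e\int w\av{|\partial^\alpha G|^2}.
\]
Apply $\partial^\alpha$ to~\eqref{eq:lin} and test with $(\partial^\alpha v,\frac w\e\partial^\alpha G)$. By~\eqref{eq:sphere}, the quantity
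\[
\tfrac12\tfrac d{dt}\Ec_\alpha+\int\mathfrak q\big(\zeta_{\partial^\alpha v},\tfrac1\e\partial^\alpha G\big)+\tfrac\kappa\e\int w\av{|\nabla\partial^\alpha G|^2}
\]
is a sum of three kinds of terms.

The first kind comes from derivatives of $w$ and from commutators with $b\cdot\nabla$. After absorbing $\frac\kappa\e\int\nabla w\cdot\av{\partial^\alpha G\,\nabla\partial^\alpha G}$ by Young's inequality, these terms are bounded by $C_\eta(\kappa+|U_0|+\|b\|_s+\|\partial_t\rho\|_{L^\infty})\Ec$.

The second kind consists of the commutators with $\rho$, which occur only for $\alpha\ne0$. They are bounded by
\[
C\|\nabla v\|_{|\alpha|-1}\big(\|\nabla\partial^\alpha v\|_0+\tfrac1\e\|\nabla_n\partial^\alpha G\|_0\big).
\]
After summation with the weights $\eta^{2|\alpha|}$, this is at most $C\eta$ times the dissipation provided by~\eqref{eq:q}. We fix $\eta$ small enough to absorb it.

The third kind consists of the sources, bounded by
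\[
C\big(\|X\|_{s-1}\|v\|_{s+1}+\tfrac1\e\|Y^\perp\|_{s,*}\|\nabla_nG\|_s+\tfrac1\e\|\av Y\|_s\|G\|_s\big).
\]
Finally, $\|v\|_0^2\le C(\Rey\Ec+\|\nabla v\|_0^2)$ for both values of $\Rey$. Young's inequality concludes the proof.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:relax}}\label{sec:layer}
In this subsection, $\Sc$ and $\Tc$ are taken with $\e=1$ and $\Rey=\kappa=U_0=0$. The concentration $\varrho:=\av F$ solves $\partial_\tau\varrho+V\cdot\nabla\varrho=0$. Hence $\varrho\ge0$ and $\nu(\varrho)\ge\nu_*$ at all times. Consider the property
\begin{equation}\tag{$H_s$}
\sup_{\tau\ge0}\|F\|_s<\infty,\qquad\|V\|_{s+1}+\|F^\perp\|_s\le Ce^{-c\tau}.
\end{equation}

\step1 For every $M$ there is $\delta_1>0$ such that $(H_{s_0})$ holds if $\|\av{f^\circ}\|_{s_0}\le M$ and $\|(f^\circ)^\perp\|_{s_0}\le\delta_1$.\\
Let $s=s_0$, and argue as long as $\|\varrho\|_s\le2M$ and $\|F^\perp\|_s\le1$. Lemma~\ref{lem:rough}(i) gives $\|V\|_{s+1}\le C\|F^\perp\|_s$. The pair $(V,F^\perp)$ solves~\eqref{eq:lin} with $b=V$, $\rho=\varrho$, $X=\Div\sigma_2[F^\perp,\nabla V]$ and $Y=-\Kc_VF^\perp$. Since $\|\partial_\tau\varrho\|_{L^\infty}\le C\|V\|_s$, Lemma~\ref{lem:coer} gives
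\[
\tfrac d{d\tau}\Ec+c\Ec\le C\Ec^{3/2},\qquad c\|F^\perp\|_s^2\le\Ec\le C\|F^\perp\|_s^2.
\]
For small $\delta_1$, this yields $\Ec\le C\delta_1^2e^{-c\tau/2}$. It follows that $\|\varrho\|_s\le M\exp(C\int_0^\tau\|V\|_s)\le\frac32M$. The claim follows by continuity and Proposition~\ref{prop:lwp}. Applied from a late time, it shows that every relaxing datum satisfies $(H_{s_0})$.

\step2 Proof of (i).\\
Set $F^f:=e^{\tau\Delta_n}f^\circ$ and $\Phi:=F-F^f$. Then
\[
\sigma_1[F^f]=e^{-2d\tau}\sigma_1[f^\circ],\qquad\Tc_V\Phi=-V\cdot\nabla F^f-\Kc_VF.
\]
As long as $\|\Phi\|_{s_0}\le1$, Lemma~\ref{lem:rough} gives $\|V\|_{s_0+1}\le C(\|\Phi\|_{s_0}+\delta)$, and then $\|\Phi\|_{s_0}\le Ce^{C\tau}\delta$. Take $\delta_1$ from Step~1 with $M=\|f^\circ\|_{s_0}+1$. Choose $\tau_1$ with $e^{-\tau_1}M\le\delta_1/2$, and then $\delta$ with $Ce^{C\tau_1}\delta\le\min(1,\delta_1)/2$. Step~1 applies to $F(\tau_1)$.

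\step3 A linear estimate.\\
Assume $(H_s)$ for some $s\ge s_0$. Let $(v,\Phi)$ solve, on an interval $[0,\tau_1)$,
\begin{equation}\label{eq:linlayer}
\Sc_{V,F}v-\Div\sigma_1[\Phi]+\nabla q=X,\qquad\Tc_V\Phi+\Kc_vF=Y,
\end{equation}
where
\begin{gather*}
\|X\|_{s-1}\le Ce^{-c\tau}(1+\|\Phi\|_s),\qquad\|Y^\perp\|_{s,*}\le Ce^{-c\tau}(1+\|\Phi\|_s+\|v\|_s),\\
\|\av Y\|_s\le Ce^{-c\tau}(1+\|\Phi\|_s)+C\|v\|_s.
\end{gather*}
We claim that $\|\Phi\|_s\le C'$ and $\|v\|_{s+1}+\|\Phi^\perp\|_s\le C'e^{-c'\tau}$, with constants independent of $\tau_1$.

Write $\Phi=r+G$ with $r=\av\Phi$. Lemma~\ref{lem:rough}(i) gives
\[
\|v\|_{s+1}\le C\|G\|_s+Ce^{-c\tau}(1+\|r\|_s).
\]
The pair $(v,G)$ solves~\eqref{eq:lin} with $b=V$, $\rho=\varrho$ and sources $X+\Div\sigma_2[F^\perp,\nabla v]$ and $Y^\perp-\Kc_vF^\perp$. Moreover $\partial_\tau r+V\cdot\nabla r=\av Y$. Lemma~\ref{lem:coer} and the transport estimate therefore yield
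\begin{align*}
\tfrac d{d\tau}\Ec+c_1\Ec&\le Ce^{-c\tau}(1+\|r\|_s^2+\Ec),\\
\tfrac d{d\tau}\|r\|_s^2&\le Ce^{-c\tau}(1+\|r\|_s^2+\Ec)+C\Ec^{1/2}\|r\|_s.
\end{align*}
Set $2c':=\min(c_1,c/2)$ and $J:=1+\|r\|_s^2+e^{2c'\tau}\Ec$. Then $\frac d{d\tau}J\le Ce^{-c'\tau}J$, so $J$ is bounded. This is the claim. The same proof applies to finite families of unknowns, with norms summed over the family.

\step4 Proof of (ii).\\
Assume $(H_s)$. On the lifespan of the solution in $\Hc^{s+1}$, the family $(v,\Phi)=(\partial_iV,\partial_iF)_i$ solves~\eqref{eq:linlayer} with $X=\Div\sigma_2[\Phi,\nabla V]$ and $Y=-\Kc_V\Phi-v\cdot\nabla F$. Since
\[
\|\partial_iV\cdot\nabla F\|_s\le C\|V\|_{s+1}\|\nabla F\|_s\le Ce^{-c\tau}\|\Phi\|_s,
\]
Step~3 applies. It shows that this lifespan is infinite and that $(H_{s+1})$ holds. Thus $(H_s)$ holds for all $s$, and $\partial_\tau\varrho=-V\cdot\nabla\varrho$ is decaying. The limit $\rho^*$ of $\varrho$ has the required properties.\qed

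\subsection{Proof of Proposition~\ref{prop:app}}
We solve the bulk and layer equations alternately.

\step1 The bulk equations.\\
For $k\ge1$, the first line of~\eqref{eq:hier} gives
\[
g_{k+1}=\tfrac12(\rho_0\zeta_{u_k}+\rho_k\zeta_{u_0})-\tfrac{U_0}{d-1}\,n\cdot\nabla\rho_k+\dots,
\]
where the dots depend only on $(u_j,\rho_j)_{j<k}$. Hence $(v,r)=(u_k,\rho_k)$ solves
\begin{gather*}
\Rey(\partial_tv+u_0\cdot\nabla v+v\cdot\nabla u_0)-\Div\big(2\nu(\rho_0)\D(v)+2\eta_1r\D(u_0)\big)+\nabla q=X,\\
(\partial_t+u_0\cdot\nabla-\kappa\Delta)r+v\cdot\nabla\rho_0=Y,
\end{gather*}
with smooth sources determined by the earlier terms. The source $X$ is a divergence. Since $\nu(\rho_0)\ge c$, the proof of Lemma~\ref{lem:rough} gives, for all $m\ge s_0$,
\[
\tfrac d{dt}\big(\Rey\|v\|_m^2+\|r\|_m^2\big)+c\|v\|_{m+1}^2\le C\big(\Rey\|v\|_m^2+\|r\|_m^2+\|X\|_{m-1}^2+\|Y\|_m^2\big).
\]
This linear system therefore has a unique smooth solution on $[0,T]$ for any smooth value of $(\Rey u_k,\rho_k)$ at $t=0$. Time derivatives are estimated by differentiating the equations.

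\step2 The layer equations.\\
In terms of $\tau$ and $Z=(\e^\ell u,f)$, system~\eqref{eq:DSS} multiplied by $\e$ reads
\begin{equation}\label{eq:AB}
\Ac(Z)+\e\Bc(Z)=\e\big(\Pb h(\e\tau),0\big).
\end{equation}
Here $\Ac(Z)=0$ is the layer problem, that is, \eqref{eq:layer} if $\Rey=0$ and the linear system preceding~\eqref{eq:star} if $\Rey=1$. The operator $\Bc$ collects the remaining terms. Both operators are independent of $\e$ and are sums of linear and bilinear terms. The derivatives $\partial_\tau$ and $\Delta_n$ occur only in the linear part of $\Ac$.

Let $\mathcal M$ be the vector space of pairs $(\Rey v,\rho)$ of smooth functions of $x$ alone. The operator $\Ac$ vanishes on $\mathcal M$, so $\Ac'(E)E'=0$ for $E,E'\in\mathcal M$. The solution of the layer problem with data $(u_0^\circ,f_0^\circ)$ has the form $E_0+W_0$, where $E_0=(\Rey u^*,\rho^*)\in\mathcal M$ and $W_0$ is decaying.

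We claim that the linearized problem has the same structure. Namely, let the initial data lie in $C^\infty\times\Hc^\infty$, and let the source $(X_0,Y_0)$ be decaying, with $X_0$ mean-free if $\Rey=0$. Then the solution of
\begin{equation}\label{eq:linA}
\Ac'(E_0+W_0)(v,\Phi)=(X_0,Y_0)
\end{equation}
is the sum of an element of $\mathcal M$ and a decaying function.

If $\Rey=1$, the equations are $\partial_\tau\Phi-\Delta_n\Phi=Y_0$ and $\partial_\tau v=\Pb\Div\sigma_1[\Phi]+X_0$. The spectral gap of $\Delta_n$ shows that $\Phi^\perp$ is decaying, and then so are $\partial_\tau\av\Phi$ and $\partial_\tau v$.

If $\Rey=0$, then~\eqref{eq:linA} is~\eqref{eq:linlayer} with
\[
X=X_0+\Div\sigma_2[\Phi,\nabla V],\qquad Y=Y_0-\Kc_V\Phi-v\cdot\nabla F.
\]
This linear problem is globally solvable by Lemma~\ref{lem:rough} and the iteration of Appendix~\ref{app:lwp}. Step~3 of Section~\ref{sec:layer} applies for every $s$. Thus $v$ and $\Phi^\perp$ are decaying, and so is $\partial_\tau\av\Phi=\av Y-V\cdot\nabla\av\Phi$. The claim follows in both cases.

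\step3 Matching.\\
Set $Z_k:=(u_{k-\ell},f_k)$, with $u_{-1}:=0$. The Taylor expansion of $\sum\e^kZ_k(\e\tau)$ has the coefficients
\[
\hat Z_k(\tau):=\sum_{j\le k}\frac{\tau^j}{j!}\,\partial_t^jZ_{k-j}(0).
\]
We have $\hat Z_k=E_k+\check Z_k$, where $E_k:=(\Rey u_k,\rho_k)|_{t=0}\in\mathcal M$, and $\check Z_k$ is a polynomial in $\tau$ determined by $(u_j,\rho_j)_{j<k}$.

For a formal series $\sum\e^jZ_j'$ and $k\ge1$, the coefficient of $\e^k$ in $\Ac+\e\Bc$ has the form $\Ac'(Z_0')Z_k'+\mathcal P_k(Z_0',\dots,Z_{k-1}')$. Here $\mathcal P_k$ is a sum of linear and bilinear terms without $\partial_\tau$ or $\Delta_n$. Let $H_k$ be the coefficient of $\e^k$ in the Taylor expansion of the right side of~\eqref{eq:AB}.

Suppose that $(u_j,\rho_j)$ and decaying profiles $W_j=(V_j,F_j)$ are constructed for $j<k$. We Taylor-expand the bulk equations of index less than $k$. Since $\Ac'(E_0)E_k=0$ for any choice of $E_k$, this gives
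\begin{equation}\label{eq:taylor}
\Ac'(E_0)\check Z_k+\mathcal P_k\big((\hat Z_j)_{j<k}\big)=H_k.
\end{equation}
We want $\sum\e^j(\hat Z_j+W_j)$ to solve~\eqref{eq:AB} at order $k$ as well. By~\eqref{eq:taylor}, this means that $E_k+W_k$ solves~\eqref{eq:linA} with the source
\[
-\big(\Ac'(E_0+W_0)-\Ac'(E_0)\big)\check Z_k-\mathcal P_k\big((\hat Z_j+W_j)_{j<k}\big)+\mathcal P_k\big((\hat Z_j)_{j<k}\big).
\]
Each term contains a decaying factor, and the other factor, if any, grows at most polynomially. So the source is decaying. If $\Rey=0$, its first component is mean-free.

We solve this problem with the initial value $(u_k^\circ,f_k^\circ)-\check Z_k(0)$, where $(u_k^\circ,f_k^\circ):=0$ for $k>N$. Step~2 splits the solution into $E_k\in\mathcal M$ and a decaying $W_k$. Step~1 then gives $(u_k,\rho_k)$ with initial value $E_k$. This completes the induction, and $(\bar u,\bar f)$ has the stated initial values.

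\step4 The residual.\\
Let $Z^b,\hat Z,W$ be the sums over $k\le N+1$ of $\e^kZ_k(\e\tau)$, $\e^k\hat Z_k$ and $\e^kW_k$, respectively. Set $\mathcal N:=\Ac+\e\Bc$. By~\eqref{eq:hier}, $Z^b$ solves~\eqref{eq:AB} up to $O(\e^{N+2})$.

In $\mathcal N(Z^b+W)-\mathcal N(Z^b)$, the function $Z^b$ occurs only in products with $W$. Taylor's formula gives $Z^b-\hat Z=O(\e^{N+2}(1+\tau)^{N+2})$. Since $W$ is decaying, we may replace $Z^b$ by $\hat Z$ at a cost $O(\e^{N+2})$.

Finally, $\mathcal N(\hat Z+W)-\mathcal N(\hat Z)$ is a polynomial in $\e$ with decaying coefficients. Those of degree at most $N+1$ vanish by Step~3. Dividing by $\e$, we obtain $R\le C\e^{N+1}$.\qed

\subsection{Proof of Proposition~\ref{prop:stab}}\label{sec:stab}
We drop the index $\e$ from $(u_\e,f_\e)$ and set $v:=u-\bar u$, $\Phi:=f-\bar f$. Then
\begin{equation}\label{eq:diff}
\left\{\begin{array}{l}
\Sc_{u,f}v+\nabla q=\tfrac1\e\Div\sigma_1[\Phi]+\Div\sigma_2[\Phi,\nabla\bar u]-\Rey v\cdot\nabla\bar u-R_1,\\[1mm]
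\Tc_u\Phi=-\Kc_vf-\Kc_{\bar u}\Phi-v\cdot\nabla\bar f-R_2.
\end{array}\right.
\end{equation}
Let $\delta_0\in(0,1)$ be a small constant, fixed in Step~3. By~\eqref{eq:bounds}, there is $\tau_1$, independent of $\e$, such that for small $\e$
\begin{equation}\label{eq:late}
\|\bar f-\rho_0\|_{s+1}\le\delta_0\qquad\text{for }t\ge t_1:=\e\tau_1.
\end{equation}
We argue on the largest interval $[0,t_*)\subset[0,\min(T,T_\e))$ on which
\begin{equation}\label{eq:boot}
\|\Phi\|_s\le\delta_0,\qquad\int_0^t\|v\|_{s+1}^2\le1.
\end{equation}
Note that $a$ is nonincreasing, $1\le a\le2/\e$, and $\int_0^Ta\le C$.

\step1 Inside the layer.\\
Since $f\ge0$, Lemma~\ref{lem:rough} applies to~\eqref{eq:diff} and gives
\begin{align*}
\Rey\tfrac d{dt}\|v\|_s^2+\|v\|_{s+1}^2&\le C\Rey(1+\|v\|_s)\|v\|_s^2+\tfrac C{\e^2}\|\Phi\|_s^2+CR^2,\\
\tfrac1\e\tfrac d{dt}\|\Phi\|_s^2&\le\tfrac C\e\big(\tfrac1\e+\|v\|_s\big)\|\Phi\|_s^2+C\|v\|_{s+1}^2+CR^2.
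\end{align*}
Add a small multiple of the second inequality to the first. By~\eqref{eq:boot}, the integral of $\frac1\e+\|v\|_s$ over $[0,\min(t_1,t_*))$ is at most $\tau_1+C$. Gr\"onwall's inequality yields
\begin{equation}\label{eq:phase1}
\Rey\|v\|_s^2+\tfrac1\e\|\Phi\|_s^2+\int_0^t\|v\|_{s+1}^2\le C_{\tau_1}\mathfrak e^2\qquad\text{for }t<t_*,\ t\le t_1.
\end{equation}
For small $\mathfrak e$, this improves~\eqref{eq:boot} and bounds the solution, so $t_*>t_1$.

\step2 Splitting of the error.\\
For $t\ge t_1$, we write $\Phi=r+G$, where $r=r(t,x)$ solves
\[
(\partial_t+u\cdot\nabla-\kappa\Delta)r=-v\cdot\nabla\av{\bar f},\qquad r(t_1)=0.
\]
Note that $r$ is not $\av\Phi$ in general. Its equation contains no swimming term, and both $u$ and its source lie in $L^2_tH^{s+1}$. We can therefore estimate it one derivative above $\Phi$:
\begin{equation}\label{eq:r}
\tfrac d{dt}\|r\|_{s+1}^2\le C(a+\|v\|_{s+1})\|r\|_{s+1}^2+C\|v\|_{s+1}\|r\|_{s+1}.
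\end{equation}
Since $\sigma_1[r]=0$, the pair $(v,G)$ solves~\eqref{eq:lin} with $b=u$, $\rho=\rho_0$ and
\begin{align*}
X&=\Div\sigma_2[f-\rho_0,\nabla v]+\Div\sigma_2[\Phi,\nabla\bar u]-\Rey v\cdot\nabla\bar u-R_1,\\
Y&=-\Kc_v(f-\rho_0)-\Kc_{\bar u}\Phi-v\cdot\nabla\bar f^\perp-U_0n\cdot\nabla r-R_2.
\end{align*}
All terms of $Y$ except the last have zero angular average, so $\|\av Y\|_s\le CR$. By~\eqref{eq:bounds}, \eqref{eq:late} and~\eqref{eq:boot},
\[
\|X\|_{s-1}+\|Y^\perp\|_{s,*}\le C\delta_0\|v\|_{s+1}+Ca\big(\|r\|_{s+1}+\|G\|_s\big)+C\Rey\|v\|_s+CR.
\]
The constant here does not depend on $\delta_0$ or $\tau_1$.

\step3 After the layer.\\
We apply Lemma~\ref{lem:coer} and fix $\delta_0$ so small that the term $C\delta_0^2\|v\|_{s+1}^2$ is absorbed. Since $a^2\|G\|_s^2\le C\e a^2\Ec\le Ca\Ec$, we obtain
\[
\tfrac d{dt}\Ec+\tfrac c2\|v\|_{s+1}^2\le C(a+\|v\|_s)\Ec+Ca^2\|r\|_{s+1}^2+\tfrac C\e R^2.
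\]
Set $\mathcal F:=\Ec+a\|r\|_{s+1}^2$. We multiply~\eqref{eq:r} by $a$, and use $a'\le0$ and
\[
Ca\|v\|_{s+1}\|r\|_{s+1}\le\tfrac c4\|v\|_{s+1}^2+C'a^2\|r\|_{s+1}^2.
\]
This gives
\[
\tfrac d{dt}\mathcal F+\tfrac c4\|v\|_{s+1}^2\le C(a+\|v\|_{s+1})\mathcal F+\tfrac C\e R^2.
\]
The factor $a+\|v\|_{s+1}$ has bounded integral, and $\mathcal F(t_1)\le C\mathfrak e^2$ by~\eqref{eq:phase1}. Hence
\[
\mathcal F(t)+\int_0^t\|v\|_{s+1}^2\le C\mathfrak e^2\qquad\text{for }t_1\le t<t_*.
\]

\step4 Conclusion.\\
We have shown that $\Rey\|v\|_s+\|\Phi\|_s\le C\mathfrak e$ on $[0,t_*)$. For small $\mathfrak e$, both bounds in~\eqref{eq:boot} are strictly improved. Proposition~\ref{prop:lwp} then gives $t_*=T<T_\e$.

If $\Rey=0$, Lemma~\ref{lem:rough}(i) also gives $\|v\|_{s+1}\le C(\frac1\e\|\Phi^\perp\|_s+a\|\Phi\|_s+R)$. For $t\le t_1$, this is at most $C\e^{-1/2}\mathfrak e$ by~\eqref{eq:phase1}. For $t\ge t_1$, the same bound follows from $\Phi^\perp=G^\perp$, $\|G\|_s^2\le C\e\mathcal F$ and $a^2\|r\|_s^2\le\frac2\e\mathcal F$.\qed

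\subsection{Proof of Corollary~\ref{cor:2nd}}
The identification of the equations is the algebraic computation of~\cite[Proposition~3.3]{DEGH}, which uses neither $\kappa>0$ nor the initial values. We recall its outcome, writing $\equiv$ for equality up to Hessians and multiples of $\Id$, which only change the pressure. Averaging the first line of~\eqref{eq:hier} for $k=1$ against $n\otimes n$ gives
\[
\sigma_1[g_2]\equiv\beta\theta c_d\Big(\rho_0\D(u_1)+\rho_1\D(u_0)+\tfrac{d+2}{2d(d+4)}\rho_0A_1(u_0)^2-\tfrac1{4d}A_2'(\rho_0,u_0)\Big).
\]
The formula for $g_1$ gives
\[
\sigma_2[g_1,\nabla u_0]\equiv\tfrac{\beta c_d}{d+4}\rho_0A_1(u_0)^2,\qquad U_0\Div\av{ng_1}=-\mu_0\Delta\rho_0.
\]
Adding the bulk equations for $k=0$ and $\e$ times those for $k=1$, we obtain the stated system.

The layer terms in Theorem~\ref{th:main} are $O(\e^2)$ for $t\ge C\e|\log\e|$. If the profiles are well-prepared, then $W_0=0$. For $k=1$ and then $k=2$, the source and the initial value in Step~3 of the proof of Proposition~\ref{prop:app} vanish. Hence $E_k=W_k=0$ for $k=1,2$, and no layer term appears.\qed

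\section{Failure at negative effective viscosity}\label{sec:inst}
We prove Theorem~\ref{th:inst} by showing that two nearby solutions cannot both stay bounded. Necessarily $\beta>0$ and $\theta<0$. Set
\[
\varrho:=\rho^\circ+\e^{1/4},\qquad w:=\frac{\beta|\theta|}{d\varrho},\qquad A:=\e^{N+1+s/2},\qquad\omega:=\e^{-(N+1)/s}\le\e^{-1/48}.
\]
Then $c\le w\le C\e^{-1/4}$ and $|\nabla\log w|\le C\e^{-1/4}$. Below, $Q$ denotes a function of $x$ with values in the spherical harmonics of degree two, and $\Pi$ is the orthogonal projection onto these harmonics.

\step1 A symmetric operator.\\
Consider the linear system
\begin{equation}\label{eq:sym}
\left\{\begin{array}{l}
\tfrac{\Rey}\e\partial_\tau V-\Delta V-\Div\big(\sigma_2[\varrho,\nabla V]+\sigma_1[Q]\big)+\nabla q=X,\\[1mm]
\partial_\tau Q+2dQ-\e\kappa w^{-1}\Div(w\nabla Q)-d\varrho\zeta_V=Y.
\end{array}\right.
\end{equation}
Let $Z:=(V,Q)$ if $\Rey=1$, and $Z:=Q$ if $\Rey=0$. We use the Hilbert norm and the quadratic form
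\begin{align*}
|Z|^2&:=\tfrac{\Rey}\e\|V\|_0^2+\int w\av{Q^2},\\
\mathfrak Q(V,Q)&:=\int\big\langle2\beta|\theta|\zeta_VQ-(c_d^{-1}+\beta\varrho)\zeta_V^2-2dwQ^2-\e\kappa w|\nabla Q|^2\big\rangle.
\end{align*}
System~\eqref{eq:sym} can be written as $\partial_\tau Z=\Lc Z+P$, with $\Lc$ symmetric and independent of $\tau$.

Indeed, if $\Rey=1$, then~\eqref{eq:sphere} shows that $\Lc$ is the operator of the form $\mathfrak Q$, and $P=(\e\Pb X,Y)$. If $\Rey=0$, write $V=V_Q+V_X$, where $V_Q$ solves the first equation with $X=0$. Then $V_Q$ maximizes $\mathfrak Q(\cdot,Q)$, and $\Lc$ is the operator of the form $Q\mapsto\max_V\mathfrak Q(V,Q)$. In this case $P=Y+d\varrho\zeta_{V_X}$, with $\|V_X\|_1\le C\|X\|_{-1}$. In both cases,
\begin{equation}\label{eq:P}
|P|\le C\big(\e^{-1/8}\|Y\|_0+\Rey\e^{1/2}\|X\|_0+\ell\|X\|_{-1}\big).
\end{equation}

\step2 The perturbation.\\
Fix a smooth function $\chi\not\equiv0$ with compact support in $\{\nu(\rho^\circ)<0\}$. For $\eta\in(0,1)$, let $k:=\lceil\eta\e^{-1/2}\rceil$ and
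\[
V^\circ:=Ak^{-2}(-\partial_2,\partial_1,0,\dots,0)\big(\chi\sin(2\pi kx_1)\big),\qquad Q^\circ:=\tfrac12\varrho\,\zeta_{V^\circ}.
\]
For small $\e$, we have $\|\nabla V^\circ\|_0\ge cA$ and $\|V^\circ\|_j\le C_jAk^{j-1}$. On the support of $\chi$, we have $\varrho\ge c$ and $\nu(\varrho)\le-c$. Therefore
\[
\mathfrak Q(V^\circ,Q^\circ)=-c_d^{-1}\int\nu(\varrho)\av{\zeta_{V^\circ}^2}-\e\kappa\int w\av{|\nabla Q^\circ|^2}\ge(c-C\eta^2)A^2.
\]
We fix $\eta$ small. The corresponding element $Z^\circ$ then satisfies, for some $c_1>0$,
\begin{equation}\label{eq:Z0}
cA\le|Z^\circ|\le CA,\qquad(\Lc Z^\circ,Z^\circ)\ge2c_1|Z^\circ|^2.
\end{equation}
Let $(u',f')$ be the solution with data $(u^\circ,f^\circ)$, and $(u,f)$ the solution with data $(u^\circ+\frac1\e V^\circ,f^\circ+Q^\circ)$. For small $\e$, the distance between these data is at most $C\e^{N+1/2}\le\e^N$. Moreover $\av{Q^\circ}=0$ and $f^\circ+Q^\circ\ge0$.

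Set $\tau_1:=c_1^{-1}(N+2+\frac s2)|\log\e|$. Suppose for contradiction that both solutions satisfy $\|u\|_s+\|f\|_s\le M$ for all $t\le\e\tau_1$ in their lifespan. By Proposition~\ref{prop:lwp}, they then exist up to $\e\tau_1$. The function $\Tc_u(f-\rho^\circ)$ is bounded in $\|\cdot\|_{s_0,*}$, and likewise for $f'$. Lemma~\ref{lem:rough}(ii) thus gives
\begin{equation}\label{eq:close}
\|f-\varrho\|_{s_0}+\|f'-\varrho\|_{s_0}\le C\e^{1/4}\qquad\text{for }t\le\e\tau_1.
\end{equation}

\step3 The error terms are small.\\
Set $V:=\e(u-u')$, $\Phi:=f-f'$ and $Q:=\Pi\Phi$, as functions of $\tau=t/\e$. Then $Z(0)=Z^\circ$, and~\eqref{eq:sym} holds with
\begin{align*}
X&=\Div\sigma_2[f-\varrho,\nabla V]+\e\Div\sigma_2[\Phi,\nabla u']-\Rey(u\cdot\nabla V+V\cdot\nabla u'),\\
Y&=-\Pi\big(\Kc_V(f-\varrho)+V\cdot\nabla(f')^\perp+\e(u+U_0n)\cdot\nabla\Phi+\e\Kc_{u'}\Phi\big)-\e\kappa\nabla\log w\cdot\nabla Q.
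\end{align*}
We argue on the largest subinterval of $[0,\tau_1]$ starting at $0$ on which
\begin{equation}\label{eq:boot2}
\sup_{[0,\tau]}|Z|\le2|Z(\tau)|.
\end{equation}
There $|Z|\ge cA$, so $|Z|^{-1/s}\le C\omega\e^{-1/2}$. If $\Rey=1$, interpolation between $\e^{-1/2}\|V\|_0\le|Z|$ and $\e^{-1/2}\|V\|_s\le C$ gives
\[
\|V\|_1\le C\omega|Z|,\qquad\|V\|_2\le C\omega^2\e^{-1/2}|Z|.
\]
If $\Rey=0$, Lemma~\ref{lem:rough}(i) gives $\|V\|_1\le C(|Z|+\e\|\Phi\|_0)$. In both cases, Lemma~\ref{lem:rough}(ii) with $j=0$, applied to the equation for $\Phi$ as in~\eqref{eq:diff}, yields
\[
\tfrac d{d\tau}\|\Phi\|_0^2\le C\e\|\Phi\|_0^2+C\omega^2|Z|^2+C\omega|Z|\,\|\Phi\|_0.
\]
By~\eqref{eq:boot2}, it follows that $\|\Phi\|_0\le C\omega(1+\tau_1)|Z|\le\omega^2|Z|$ for small $\e$. Hence $\|V\|_1\le C\omega|Z|$ also when $\Rey=0$. Interpolation with $\|\Phi\|_s\le2M$ gives $\|\Phi\|_1\le C\omega^3\e^{-1/2}|Z|$. Using~\eqref{eq:close}, we deduce
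\begin{align*}
\|Y\|_0+\ell\|X\|_{-1}&\le C\big(\e^{1/4}\|V\|_1+\e^{3/4}\|\Phi\|_1\big)\le C\e^{1/4}\omega^3|Z|,\\
\Rey\e^{1/2}\|X\|_0&\le C\Rey\big(\e^{3/4}\|V\|_2+\e^{3/2}\|\Phi\|_1+\e^{1/2}\|V\|_1\big)\le C\e^{1/4}\omega^3|Z|.
\end{align*}
By~\eqref{eq:P}, this means that $|P|\le C\e^{1/8}\omega^3|Z|\le C\e^{1/16}|Z|$.

\step4 Logarithmic convexity.\\
Set $\Lambda:=(\Lc Z,Z)/|Z|^2$. Since $\Lc$ is symmetric,
\[
\tfrac d{d\tau}\Lambda=\frac{2|(\Lc-\Lambda)Z|^2+2((\Lc-\Lambda)Z,P)}{|Z|^2}\ge-\frac{|P|^2}{2|Z|^2}\ge-C\e^{1/8}.
\]
Together with~\eqref{eq:Z0}, this gives, for small $\e$,
\[
\tfrac d{d\tau}\log|Z|\ge\Lambda-\frac{|P|}{|Z|}\ge2c_1-C\e^{1/8}\tau_1-C\e^{1/16}\ge c_1.
\]
So $|Z|$ is increasing, and~\eqref{eq:boot2} holds up to $\tau_1$ by continuity. It follows that $|Z(\tau_1)|\ge cAe^{c_1\tau_1}=c/\e$. But the assumed bounds imply $|Z|\le C\e^{-1/8}$. This is a contradiction for small $\e$.\qed

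\section{Conclusion}\label{sec:concl}
The sign of $\min\nu(\rho^\circ)$ decides the validity of the small Weissenberg number expansion, whatever the P\'eclet number, the Reynolds number and the swimming speed. The following points are not settled here.
\begin{enumerate}[$\bullet$]
\item We do not treat the borderline case $\min\nu(\rho^\circ)=0$, in which~\eqref{eq:lim} degenerates.
\item For $\Rey=0$, relaxation in the layer is necessary and sufficient, but Proposition~\ref{prop:relax} gives only a sufficient condition for it in terms of the data.
\item The threshold is shown to be sharp in high Sobolev norms. For weak solutions with $L^2$ perturbations and $\theta<0$, Proposition~\ref{prop:weak} stops short of it, because it discards the dissipation due to the viscous stress.
\end{enumerate}

\appendix
\section{Local well-posedness}\label{app:lwp}
We prove Proposition~\ref{prop:lwp}. Here $\e$ is fixed, and constants may depend on it. Starting from $(u^0,f^0)=(\Rey u^\circ,f^\circ)$, we solve successively the linear problems
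\[
\Sc_{u^k,f^k}u^{k+1}+\nabla p^{k+1}=h+\tfrac1\e\Div\sigma_1[f^k],\qquad\Tc_{u^{k+1}}f^{k+1}+\Kc_{u^{k+1}}f^{k+1}=0,
\]
with the given data. Testing the second equation with the negative part of $f^{k+1}$ shows that $f^{k+1}\ge0$.

Set $M_0^2:=2\Rey\|u^\circ\|_s^2+1$, and suppose that $\|f^k\|_s+\Rey\|u^k\|_s\le M$ on $[0,t_0]$. If $t_0\le1$ is small in terms of $M$, Lemma~\ref{lem:rough} gives, for $t\le t_0$,
\[
\Rey\|u^{k+1}\|_s^2+\int_0^t\|u^{k+1}\|_{s+1}^2\le M_0^2,\qquad\|f^{k+1}\|_s\le\|f^\circ\|_s\,e^{C(1+M_0^2)}.
\]
The right-hand sides do not involve $M$. The bound therefore propagates for some $M$ depending only on the norms of the data. In particular, $\nabla u^k$ is uniformly bounded.

Let $v^k:=u^k-u^{k-1}$ and $\Phi^k:=f^k-f^{k-1}$. The energy estimates of Lemma~\ref{lem:rough} with $j=0$ give
\begin{align*}
\Rey\tfrac d{dt}\|v^{k+1}\|_0^2+\|v^{k+1}\|_1^2&\le C\big(\Rey\|v^{k+1}\|_0^2+\Rey\|v^k\|_0^2+\|\Phi^k\|_0^2\big),\\
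\tfrac d{dt}\|\Phi^{k+1}\|_0^2&\le C\big(\|\Phi^{k+1}\|_0^2+\|v^{k+1}\|_1^2\big).
\end{align*}
After reducing $t_0$, the sequence $(\Rey u^k,f^k)$ is Cauchy in $L^\infty_t(L^2\times\Hc^0)$, and $u^k$ is Cauchy in $L^2_tH^1$. The limit is a solution with the above bounds, and the same difference estimate gives uniqueness. Time continuity in the top norms follows from the linear equations satisfied by the limit, by mollification of their data and sources. Since $t_0$ depends on the data only through $\|f^\circ\|_s+\Rey\|u^\circ\|_s$, the continuation criterion follows.\qed

\section{Weak solutions}
We prove Proposition~\ref{prop:weak}. By Remark~\ref{rem:T}(a), the limit flow is global. Let $(\bar u,\bar f)$ be given by Proposition~\ref{prop:app} with $N=2$. Since $W_0=W_1=W_2=0$, we have, in all Sobolev norms in $x$,
\[
\bar u=\bar u_\e+O(\e^2),\qquad\av{\bar f}=\bar\rho_\e+O(\e^2),\qquad\bar f=\rho_0+O(\e),\qquad R=O(\e^3).
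\]
Define $v,\Phi$ as in~\eqref{eq:diff}, and now set $r:=\av\Phi$ and $G:=\Phi^\perp$. Let $w$ be the weight of Lemma~\ref{lem:coer} for $\rho=\rho_0$. The hypothesis on $\rho^\circ$ passes to $\rho_0$ by the maximum principle. By~\eqref{eq:disc}, it ensures that~\eqref{eq:q} still holds for small $\delta$ when $c_d^{-1}+\beta\rho$ is replaced by $c_d^{-1}$ in $\mathfrak q$.

\step1 Admissible test functions.\\
The concentration $\av f$ solves a diffusion equation whose drift is the sum of the divergence-free field $u$ and the bounded field $U_0\av{nf}/\av f$. Its initial value is bounded, so it is bounded on $[0,T]\times\T^d$ by Moser iteration. Thus $\sigma_2[f,\nabla u]\in L^2_{t,x}$, and the fluid equation may be tested with $v$. The equation for $r$ may be tested with $r$, since $\partial_tr\in L^2_tH^{-1}$.

To test the kinetic equation with $wG$, we first mollify in $n$. The mollification is then removed by Friedrichs' commutator lemma on the sphere and dominated convergence. This uses $|\nabla u|\av{f^2}\in L^1_{t,x}$, which follows from~\eqref{eq:weakclass} and the Gagliardo--Nirenberg inequality.

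\step2 The energy estimate.\\
For a large constant $B$, set
\[
E:=\Rey\|v\|_0^2+\tfrac1\e\int w\av{G^2}+B\|r\|_0^2,\qquad\mathcal D:=\|v\|_1^2+\|r\|_1^2+\tfrac1\e\|G\|_1^2.
\]
We test~\eqref{eq:diff} with $(v,\frac w\e G+Br)$ and discard the dissipation $\beta\int\av{f\zeta_v^2}\ge0$. The coupling between $v$ and $G$ is handled by~\eqref{eq:q}, as in Lemma~\ref{lem:coer}. The swimming term $\frac{U_0}\e\int w\av{Gn}\cdot\nabla r$ is absorbed by the dissipations $\frac c{\e^2}\|\nabla_nG\|_0^2$ and $B\kappa\|\nabla r\|_0^2$, if $B$ is large. The other terms that are at most quadratic in the error are bounded by a small multiple of the dissipation plus $C(E+R^2)$.

The cubic terms are $\frac1\e\int w\av{G\,\Kc_v\Phi}$ and $\frac1{2\e}\int v\cdot\nabla w\,\av{G^2}$. In the first one we use $\av{G\,\Kc_v\Phi}=-d\av{\zeta_v(\frac12G^2+rG)}$. By the Gagliardo--Nirenberg inequality, both are bounded by
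\[
\tfrac C\e\|v\|_1\|G\|_{L^4_xL^2_n}\big(\|G\|_{L^4_xL^2_n}+\|r\|_{L^4}\big)\le C\e^{-1/2}\|v\|_1E^{1-d/4}\mathcal D^{d/4}.
\]
Altogether,
\[
\tfrac d{dt}E+c\mathcal D\le C(E+R^2)+C\e^{-1/2}\|v\|_1E^{1-d/4}\mathcal D^{d/4}.
\]

\step3 Conclusion.\\
We argue as long as $E\le\e^2$. If $d=2$, the last term is at most $C\e^{1/2}\mathcal D$. If $d=3$, then $\Rey=0$, and the fluid equation gives $\|v\|_1\le C(\e^{-1/2}E^{1/2}+R)\le C\e^{1/2}$. Hence $\|v\|_1\le C\e^{1/4}\mathcal D^{1/4}$, and the last term is at most $C\e^{1/4}\mathcal D$. In both cases it is absorbed for small $\e$.

Since $E(0)\le C\e^4$, Gr\"onwall's inequality and a continuity argument give $\sup_{[0,T]}E+\int_0^T\mathcal D\le C\e^4$. This is the stated estimate.\qed

\end{document}
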